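\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{assH}{Assumption H}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\E{\mathbb E}\def\P{\mathbb P}
\def\cC{\mathcal C}\def\cE{\mathcal E}\def\cF{\mathcal F}\def\cH{\mathcal H}
\def\cP{\mathcal P}\def\cR{\mathcal R}\def\e{\varepsilon}\def\W{\dot W}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Sharp solvability and moments of every positive order]{Stratonovich fractional diffusion equations with spatial Gaussian noise: sharp solvability and moments of every positive order}
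\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the Stratonovich solvability of stochastic fractional diffusion equations with spatial Gaussian noise, with no sign condition on the fundamental solution or the covariance. For homogeneous noise we find the Lyapunov exponent of the $p$-th moment for every real $p>0$. When the spatial order $a$ is less than $2$, the formula known for $p\ge2$ holds exactly for $p\ge d/(d+a)$. Below this value, the $L^p$-norm grows at the same rate as the solution does in probability. We also obtain the upper large deviations and, in the critical case, the exact blow-up time of the expansion in $L^p$, $p\ge1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Stratonovich solution of the stochastic fractional diffusion equation
\begin{equation}\label{sfde}
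\Big(\partial^b+\frac\nu2(-\Delta)^{a/2}\Big)u(t,x)=I^r\big[\sqrt\theta\,u(t,x)\W(x)\big],\qquad t>0,\ x\in\R^d,
\end{equation}
with $u(0,\cdot)=1$, and also $\partial_tu(0,\cdot)=0$ if $b>1$. The parameters $a,b\in(0,2]$, $r\ge0$, $\nu,\theta>0$ and $d\ge1$ are arbitrary. The Caputo derivative $\partial^b$ and the Riemann--Liouville integral $I^r$ act in time. The noise is a centered stationary Gaussian distribution with covariance $\gamma$ and spectral measure $\mu\ne0$:
\[
\E[W(f)W(g)]=\jb{f,g}_{\cH}=\int\widehat f\,\overline{\widehat g}\,d\mu,\qquad \widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx .
\]
In terms of the Mittag-Leffler function, the fundamental solution $G$ is given by
\[
\widehat G(t,\xi)=t^{b+r-1}E_{b,b+r}\big(-\tfrac\nu2t^b|\xi|^a\big).
\]

Chen and Hu \cite{CH} showed that Dalang's condition
\begin{equation}\label{dalang}
\int_{\R^d}\frac{\mu(d\xi)}{1+|\xi|^a}<\infty
\end{equation}
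characterizes solvability for the wave equation ($a=b=2$, $r=0$) when $d\le3$ and $\gamma\ge0$. Guo, Song and Wu \cite{GSW} studied \eqref{sfde} assuming that $\gamma\ge0$ and, outside the wave case, that $b<2$ and $G\ge0$. They proved that \eqref{dalang} is necessary, and that it is sufficient if $b+2r\ge1$. Put
\[
\alpha_c=\frac ab\big(2(b+r)-1\big),\qquad \ell=\limsup_{R\to\infty}R^{-\alpha_c}\mu(B_R),\qquad B_R=\{|\xi|\le R\}.
\]
For $b+2r<1$, their sufficient condition is $\int(1+|\xi|)^{-\alpha'}\mu(d\xi)<\infty$ for some $\alpha'<\alpha_c$, and they leave open the gap between it and \eqref{dalang}. Our first result closes the gap and removes both sign conditions. As in the necessity theorems of \cite{CH,GSW}, a solution is understood to be the sum of its Stratonovich expansion (Definition~\ref{def:sol}).

\begin{theorem}[Solvability]\label{th:exist}
There is $c=c(a,b,r,d,\nu,\theta)>0$ with the following properties.
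\begin{enumerate}[(i)]
\item If \eqref{dalang} holds and $\ell<\infty$, then \eqref{sfde} has a square-integrable solution on $[0,c/\ell)$. If $\ell=0$, the solution is global and its expansion converges in every $L^p(\Omega)$, $p<\infty$.
\item If \eqref{sfde} has a square-integrable solution on $[0,t_0)$, then \eqref{dalang} holds and $\ell\le1/(ct_0)$.
\end{enumerate}
Thus a global solution exists if and only if \eqref{dalang} holds and $\mu(B_R)=o(R^{\alpha_c})$. A local solution exists if and only if \eqref{dalang} holds and $\mu(B_R)=O(R^{\alpha_c})$.
\end{theorem}

We turn to the growth of the moments, for which we need homogeneity.

\begin{assH}
The measure $\mu$ has a density, and there is $\alpha\in(0,a)$ such that $\mu(cB)=c^\alpha\mu(B)$ for all $c>0$ and all Borel sets $B$.
\end{assH}

This covers Riesz kernels, white noise on $\R$ if $a>1$, and fractional noise with any Hurst indices $H_i\in(0,1)$ such that $\sum_i(2-2H_i)<a$. Let
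\begin{gather*}
\cE(g)=(2\pi)^{-d}\int|\xi|^a|\widehat g|^2d\xi,\qquad \cF=\{g\in H^{a/2}(\R^d):\|g\|_{L^2}=1\},\\
\mathcal M_a=\sup_{g\in\cF}\big\{\||g|^2\|_{\cH}-\cE(g)\big\},\qquad
\Sigma^2=\theta\Big(\frac\nu2\Big)^{-\alpha/a}\mathcal M_a^{(2a-\alpha)/a},\qquad \chi=2(b+r)-\frac{b\alpha}a .
\end{gather*}
By Theorem~\ref{th:exist}, a global solution exists exactly when $\chi>1$. In that case set
\[
\beta=\frac\chi{\chi-1},\qquad \mathbf M=(\chi-1)\Big(\frac2\chi\Big)^\beta\Sigma^{2(\beta-1)},\qquad
p_c=\begin{cases}d/(d+a),&a<2,\\0,&a=2.\end{cases}
\]

With the energy $\cE$ normalized as above, the main theorem of \cite{GSW} states that
\[
\log\E|u(t,x)|^p\sim\tfrac12\mathbf M(pt)^\beta
\]
as $t\to\infty$ with $p\ge2$ fixed, or as $p\to\infty$ with $t$ fixed, and gives the same formula for $\E u(t,x)$. Besides the sign conditions, it requires $\alpha<d$ and $\gamma=K*K$ with $K\ge0$. The lower bound is proved there for all $p>1$. Earlier results treat the case $b=1$, $r=0$ for $p\in\{1\}\cup[2,\infty)$ \cite{CHSS}, and integer moments of the wave equation \cite{CH}. For Skorohod solutions and $p\ge2$, see \cite{BCC,CE}, and \cite{WXZ} for rough noise. Stratonovich waves with time-dependent noise are studied in \cite{LC}.

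Our main result determines every positive moment.

\begin{theorem}[Moments]\label{th:mom}
Suppose that Assumption H holds and $\chi>1$. For every real $p>0$,
\[
\lim_{t\to\infty}t^{-\beta}\log\E|u(t,x)|^p=\frac{\mathbf M}2\,p\,(p\vee p_c)^{\beta-1}.
\]
More generally, for each $p_0>0$,
\[
\log\|u(t,x)\|_p\sim\frac{\mathbf M}2(p\vee p_c)^{\beta-1}t^\beta
\]
whenever $p\ge p_0$ and $t>0$ vary so that the right-hand side tends to infinity.
\end{theorem}

So the formula of \cite{GSW} extends to all $p>0$ if $a=2$, and fails for $p<d/(d+a)$ if $a<2$. The frozen value is the typical growth rate of the solution.

\begin{theorem}[Typical growth and upper deviations]\label{th:tail}
Suppose that Assumption H holds and $\chi>1$, and put $y_0=\frac12\mathbf Mp_c^{\beta-1}$.
\begin{enumerate}[(i)]
\item If $a<2$, then $t^{-\beta}\log|u(t,x)|\to y_0$ in probability as $t\to\infty$.
\item For every $y>y_0$,
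\[
\lim_{t\to\infty}t^{-\beta}\log\P\big(u(t,x)\ge e^{yt^\beta}\big)=
\begin{cases}-p_c(y-y_0),&y\le\beta y_0,\\-y^\chi/(2\Sigma^2),&y\ge\beta y_0.\end{cases}
\]
\end{enumerate}
\end{theorem}

For $\chi=1$, \cite{GSW} gives existence up to an unspecified time. We identify the time at which the expansion ceases to converge. The Skorohod counterpart is in \cite{CE}.

\begin{theorem}[Critical case]\label{th:crit}
Suppose that Assumption H holds, $\chi=1$ and $p\ge1$. The Stratonovich expansion converges in $L^p(\Omega)$ for $t<1/(2p\Sigma^2)$ and diverges in $L^p(\Omega)$ for $t>1/(2p\Sigma^2)$.
\end{theorem}

\begin{remark}
Here is the heuristic behind $p_c$. A peak of the noise that produces growth $e^{\lambda t}$ has probability about $e^{-\lambda^\chi/2\Sigma^2}$. The nearest one lies at a distance $R$ with $R^d\approx e^{\lambda^\chi/2\Sigma^2}$. If $a<2$, it contributes
\[
R^{-d-a}e^{\lambda t}\approx\exp\{\lambda t-\lambda^\chi/(2p_c\Sigma^2)\}
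\]
to $u(t,0)$, which is also what a peak at the origin contributes to $\|u(t,0)\|_{p_c}$. For parabolic problems it is known that long jumps put typical and averaged behavior on the same scale \cite{MZ,KP}. The density in Assumption H cannot simply be dropped: a noise depending on $d'<d$ coordinates gives the $d'$-dimensional equation, whose threshold is $d'/(d'+a)$.
\end{remark}

\begin{example}
Let $\W$ be white noise on $\R$, with $\nu=2$, $\theta=1$ and $r=0$. For the fractional wave equation ($b=2$, $1<a<2$) we get $\beta=(4a-2)/(3a-2)$ and $p_c=1/(1+a)$. For $a=2$, the sharp inequality $\|g\|_{L^4}^4\le3^{-1/2}\|g\|_{L^2}^3\|g'\|_{L^2}$ gives $\Sigma^2=3/16$. Then there is a global solution for $b>2/3$ and no local one for $b<2/3$. For $b=2/3$, the critical time in $L^p$ is $8/(3p)$.
\end{example}

Duality and hypercontractivity, which are used in \cite{GSW}, do not give the exponents for $p<1$, and the solution need not be positive. We therefore work with its Laplace transform for each realization of the noise. The upper bound splits the noise into cells, as is customary for the parabolic Anderson model \cite{GK,XC}. A doubling argument of the type of Brandenburg \cite{Br} and Jaffard \cite{Ja} then turns a sharp $L^2$ bound into a pointwise bound with spatial decay $|x|^{-d-a}$. For the lower bound we add a peak to the noise and show that it creates one dominant pole. Subharmonicity in the height of the peak controls cancellations. A truncated second moment computation, as for the random energy model, removes the peak again. Fock space, numerical range and ground state arguments also appear, for wave equations, in \cite{LC}, and \cite{WXZ} uses a ground state for its lower bound.

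Section~\ref{s:sol} defines the solution and Section~\ref{s:tech} contains the deterministic estimates. Theorem~\ref{th:exist} is proved in Section~\ref{s:exist}. Sections~\ref{s:up} and~\ref{s:low} give the upper and lower bounds in the other three theorems. Three auxiliary lemmas are in the appendix.

\section{Mild Stratonovich solution}\label{s:sol}

Replacing $u(t,x)$ by $u(t,(\nu/2)^{1/a}x)$ and $\W$ by $\sqrt\theta\,\W((\nu/2)^{1/a}\cdot)$ multiplies $\ell$ by a constant and preserves $\Sigma$. So we assume from now on that $\nu=2$ and $\theta=1$. We write $\jb x=2+|x|$ and $A=(-\Delta)^{a/2}$. The letter $\lambda$ denotes a complex number with $\kappa=\Re\lambda>0$, and $\cR_\lambda=(\lambda^b+A)^{-1}$.

A square-integrable functional $F$ of the noise generates a stationary field by translation, and we identify the two. Write its chaos expansion as $F=\sum_j(j!)^{-1/2}\mathbb I_j(f_j)$, with symmetric spectral kernels $f_j\in L^2(\mu^{\otimes j})$. A Fourier multiplier $\mathfrak m$ acts on $F$ by multiplying $f_j$ by $\mathfrak m(\xi_1+\dots+\xi_j)$. If $\mathfrak m$ is the transform of a finite measure, this is convolution of the field with that measure. Since $|\widehat G(t,\xi)|\le Ct^{b+r-1}$, we obtain bounded operators $G(t)$ on $L^2(\Omega)$ for all values of the parameters.

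Let $\cP_n$ be the sum of the chaoses of order at most $n$. By hypercontractivity,
\begin{equation}\label{hyper}
\|F\|_p\le(p-1)^{n/2}\|F\|_2,\qquad F\in\cP_n,\ p\ge2 .
\end{equation}
Let $\W_\delta=\mathbb I_1(e^{-\delta|\xi|^2/2})$ be the noise mollified by the heat kernel. Multiplication by $\W_\delta$ maps $\cP_{n-1}$ to $\cP_n$ with norm at most $C_\delta\sqrt n$. For $\boldsymbol\delta=(\delta_1,\delta_2,\dots)$ put
\[
S_{0,\boldsymbol\delta}=1,\qquad S_{n,\boldsymbol\delta}(t)=\int_0^tG(t-s)\big[\W_{\delta_n}S_{n-1,\boldsymbol\delta}(s)\big]ds .
\]
When $G\ge0$, these are the mollified multiple integrals of \cite{CH,GSW}.

\begin{definition}\label{def:sol}
Equation \eqref{sfde} has a square-integrable solution on $[0,t_0)$ if, for every $t<t_0$, the limits $S_n(t)=\lim_{\boldsymbol\delta\to0}S_{n,\boldsymbol\delta}(t)$ and the expansion $u(t)=\sum_{n\ge0}S_n(t)$ converge in $L^2(\Omega)$, and
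\begin{equation}\label{mild}
u(t)=1+\lim_{\delta\to0}\int_0^tG(t-s)\big[\W_\delta\,u(s)\big]ds\quad\text{in }L^2(\Omega).
\end{equation}
\end{definition}

The function $S_{n,\boldsymbol\delta}$ is continuous and of polynomial growth. The Laplace transform of $G$ is $\lambda^{-r}\cR_\lambda$, so that of $S_{n,\boldsymbol\delta}$ is
\begin{equation}\label{laplace}
\widetilde S_{n,\boldsymbol\delta}(\lambda)=\lambda^{-1-nr}\,\cR_\lambda\W_{\delta_n}\cdots\cR_\lambda\W_{\delta_1}1 .
\end{equation}
Under Assumption H, the identities $\widehat G(ct,\xi)=c^{b+r-1}\widehat G(t,c^{b/a}\xi)$ and $\W(c^{b/a}\cdot)\overset d=c^{-b\alpha/2a}\W$ give
\begin{equation}\label{scaling}
\big(S_n(ct)\big)_{n\ge0}\overset d=\big(c^{\chi n/2}S_n(t)\big)_{n\ge0},\qquad c>0.
\end{equation}

\section{Some technical results}\label{s:tech}

\subsection{The symbol}
For $0<\sigma\le\frac12$ let $c_\sigma=\min_{E>0}(1+E)E^{-\sigma}=\sigma^{-\sigma}(1-\sigma)^{\sigma-1}\in[1,2]$.

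\begin{lemma}\label{l:symbol}
For $\lambda=\kappa+iy$, $E\ge0$ and $0<\sigma\le\frac12$,
\begin{gather}
|\lambda^b+E|\ge\kappa^{b/2}(|\lambda|^b+E)^{1/2},\label{sym1}\\
|\lambda^b+E|\ge c_\sigma E^\sigma\kappa^{b(1-\sigma)},\label{sym2}\\
\int_\R\frac{dy}{|\lambda|^{1+b/4}|\lambda^b+E|}\le\frac{C_b\,\kappa^{-b/4}}{\kappa^b+E}.\label{sym3}
\end{gather}
\end{lemma}

\begin{proof}
Let $z=\lambda^{b/2}$ and $x=\Re z$. Since $\log\cos$ is concave, $x\ge\kappa^{b/2}$. One of the factors in $|z^2+E|=|z+i\sqrt E|\,|z-i\sqrt E|$ is at least $(|z|^2+E)^{1/2}$, and the other is at least $x$. This is \eqref{sym1}.

Next, $|z^2+E|^2=(|z|^2-E)^2+4x^2E$. Hence $|z^2+E|\ge x^2+E$ if $E\le x^2$, and $|z^2+E|\ge2x\sqrt E\ge2E^\sigma x^{2-2\sigma}$ if $E\ge x^2$. Both cases give \eqref{sym2}.

In \eqref{sym3} we may take $\kappa=1$ by scaling. We have $|\lambda^b+E|\ge c(1+E)$ unless $b=2$, $E\ge1$ and $||y|-\sqrt E|\le\sqrt E/2$. By the factorization above, this last range contributes at most $CE^{-5/4}\log(2+E)$.
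\end{proof}

\subsection{The local size of a potential}
In the rest of this section Assumption H holds and $\chi\ge1$. Let $\chi_0=1$ if $\chi>1$, and $\chi_0=\frac12$ if $\chi=1$. Put $\sigma=\alpha/2a$. Fix $\alpha/2<\rho<\rho'<a/2$ such that, with $\sigma'=\rho'/a$,
\[
\chi':=2(b+r)-2b\sigma'>\chi_0 .
\]
Let $m=d+a$ if $a<2$. If $a=2$, let $m>d$ be arbitrary.

We write $\cC^s=B^s_{\infty,\infty}(\R^d)$ and $X=\cC^{\rho'}$, and use the following standard facts \cite{BCD}. The product is continuous from $\cC^{-\rho}\times X$ to $\cC^{-\rho}$. The space $\cC^{-\rho}$ is dual to $B^\rho_{1,1}$, and its elements with support in a fixed compact set embed in $H^{-a/2}$. Since $L^2\subset\cC^{-d/2}$ and $\rho'<a-\rho$, there is $\vartheta\in(0,1)$ with
\begin{equation}\label{interp}
\|\psi\|_X\le C\|\psi\|_{\cC^{a-\rho}}^{1-\vartheta}\|\psi\|_{L^2}^\vartheta .
\end{equation}
For $g\in\cF$ we have $\||g|^2(\cdot+y)-|g|^2\|_{L^1}\le2\|g(\cdot+y)-g\|_{L^2}\le C|y|^{\rho'}(1+\cE(g))^{\sigma'}$. This bounds $|g|^2$ in $B^\rho_{1,1}$, so
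\begin{equation}\label{rough}
|\jb{v,|g|^2}|\le C\|v\|_{\cC^{-\rho}}(1+\cE(g))^{\sigma'},\qquad g\in\cF .
\end{equation}
Let $\mathcal S$ denote the real Schwartz functions. For $f\in\mathcal S$, the function $\gamma*f=\int e^{i\xi\cdot x}\widehat f\,d\mu$ is smooth, and it vanishes at infinity together with its derivatives. By the Cauchy--Schwarz inequality on dyadic shells, $\|\gamma*f\|_{\cC^{-\rho}}\le C\|f\|_\cH$.

\begin{lemma}\label{l:GN}
We have $0<\Sigma<\infty$, and
\[
\Sigma=\sup_{g\in\cF}\frac{\||g|^2\|_\cH}{1+\cE(g)}=\sup_{g\in\cF}\frac{\||g|^2\|_\cH}{c_\sigma\cE(g)^\sigma}.
\]
\end{lemma}

\begin{proof}
Taking $v=\gamma*f$ in \eqref{rough} gives $\||g|^2\|_\cH\le C(1+\cE(g))^{\sigma'}$. The ratio $\||g|^2\|_\cH/\cE(g)^\sigma$ is invariant under $g\mapsto c^{d/2}g(c\,\cdot)$, and these dilations give $\cE(g)$ any positive value. Hence the supremum $k$ of the ratio is finite, and both suprema in the lemma equal $k/c_\sigma$. Finally, $\mathcal M_a=\sup_{E>0}(kE^\sigma-E)=(k/c_\sigma)^{1/(1-\sigma)}$.
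\end{proof}

Fix $0\le\eta\in C_c^\infty((-1,1)^d)$ with $\sum_{z\in\Z^d}\eta(\cdot-z)^2=1$. For parameters $L,M\ge1$, put $\eta_z=\eta(\cdot/L-z)$. A \emph{potential} is a distribution $q$ that is locally in $\cC^{-\rho}$. Write $q_z=\eta_z^2q$ and $q^I=\sum_{z\in I}q_z$ for $I\subset\Z^d$. For real $q$, define the seminorms
\[
k_z(q)=\inf_{f\in\mathcal S}\big\{\Sigma\|f\|_\cH+M\|\eta_z^2(q-\gamma*f)\|_{\cC^{-\rho}}\big\}.
\]
They satisfy
\begin{equation}\label{kz}
c\|q_z\|_{\cC^{-\rho}}\le k_z(q)\le M\|q_z\|_{\cC^{-\rho}},\qquad k_z(\gamma*f)\le\Sigma\|f\|_\cH .
\end{equation}
For complex $q$, let $k_z(q)=k_z(\Re q)+\sup_{z'}k_{z'}(\Im q)$. Let $k_I(q)=\sup_{z\in I}k_z(q)$, with $k_\emptyset=0$. We use the localization property of $\cC^s$: if $v_z$ is supported in $\operatorname{supp}\eta_z$, then $\|\sum_zv_z\|_{\cC^s}\le C_L\sup_z\|v_z\|_{\cC^s}$.

For $\e\in(0,\frac18)$ set
\[
w(\kappa)=\kappa^{-\chi/2}+\e^2\kappa^{-\chi_0/2}.
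\]

\begin{lemma}\label{l:BS}
Given $\e$, one can choose $L$, $M$ and $c>0$ such that, for all $q$, all $I$ and all $\kappa\ge\e$,
\[
|\lambda|^{-r}\big\||\cR_\lambda|^{1/2}q^I|\cR_\lambda|^{1/2}\big\|_{L^2\to L^2}\le k_I(q)\,w(\kappa)\jb\lambda^{-c}.
\]
\end{lemma}

\begin{proof}
It suffices to show that the left-hand side is at most $w(\kappa)\jb\lambda^{-c}$ when $q$ is real and $k_I(q)<1$. For $z\in I$ write $q_z=\eta_z^2(\gamma*f_z)+v_z$, with $\Sigma\|f_z\|_\cH<1$ and $\|v_z\|_{\cC^{-\rho}}<1/M$.

Let $g\in\cF$. The difference $\sum_z\cE(\eta_zg)-\cE(g)$ equals $\sum_z\int|\nabla\eta_z|^2|g|^2$ if $a=2$. If $a<2$, it is a constant times
\[
\iint\frac{\sum_z(\eta_z(x)-\eta_z(y))^2}{|x-y|^{d+a}}\Re\big(g(x)\overline{g(y)}\big)\,dx\,dy .
\]
The numerator is at most $C(1\wedge|x-y|^2L^{-2})$, so in both cases the difference is at most $CL^{-a}$. Lemma~\ref{l:GN} and H\"older's inequality give
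\[
\sum_{z\in I}|\jb{\gamma*f_z,|\eta_zg|^2}|\le c_\sigma\sum_z\|\eta_zg\|_{L^2}^{2-2\sigma}\cE(\eta_zg)^\sigma\le c_\sigma\big(\cE(g)+CL^{-a}\big)^\sigma .
\]
Apply \eqref{rough} to $\sum_{z\in I}v_z$. For any $\e_1>0$, by taking first $L$ and then $M$ large, we get
\[
|\jb{q^I,|g|^2}|\le c_\sigma\cE(g)^\sigma+\e_1(1+\cE(g))^{\sigma'}.
\]
Since $|\lambda^b+\cE(g)|\le\jb{|\lambda^b+A|g,g}$ and the form of $q^I$ is symmetric, the left-hand side in the lemma is at most
\[
\omega(\lambda)=\sup_{E\ge0}\frac{c_\sigma E^\sigma+\e_1(1+E)^{\sigma'}}{|\lambda|^r|\lambda^b+E|}.
\]
By \eqref{sym1} and \eqref{sym2},
\[
\omega(\lambda)\le\kappa^{-\chi/2}+\e_1(\kappa^{-b-r}+\kappa^{-\chi'/2}).
\]
Choose $\e_1$ so that this is at most $w(\kappa)-\frac12\e^2\kappa^{-\chi_0/2}$ for $\kappa\ge\e$. Then $\omega/w$ is bounded away from $1$ on bounded sets. Also $\omega\le C\kappa^{-\chi'/2}$, and $\omega\le C|\lambda|^{-b(1/2-\sigma')}$ by \eqref{sym1}. A geometric mean of these two bounds gives $\omega/w\le C|\lambda|^{-c}$. The lemma follows after decreasing $c$.
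\end{proof}

From now on $L$ and $M$ are chosen in this way, and constants $C,c$ may depend on $\e$ and $m$.

\subsection{Pointwise bounds}
For $q\in\cC^{-\rho}$, let $K_\lambda(q)\psi=\lambda^{-r}\cR_\lambda(q\psi)$. By Lemma~\ref{l:res}, this is a bounded operator on $X$, analytic in $\lambda$. For an operator $B$ on $X$ put
\[
[B]=\sup_{x,y\in\Z^d}\jb{x-y}^m\|\eta_xB\eta_y\|_{X\to X}.
\]
The operators to which we apply $[\,\cdot\,]$ are built from multiplications and integrable convolution kernels, so they satisfy $\eta_xB\psi=\sum_y\eta_xB\eta_y^2\psi$. Since $\sum_z\jb{x-z}^{-m}\jb{z-y}^{-m}\le C\jb{x-y}^{-m}$, we have $[BB']\le C[B][B']$ and $\|B\|_{X\to X}\le C[B]$.

\begin{proposition}\label{p:power}
There are $C,c>0$ such that, for all $q$, $I$, $n\ge0$ and $\kappa\ge\e$,
\[
[K_\lambda(q^I)^n]\le\jb\lambda^{C-cn}\big(k_I(q)w(\kappa)\big)^n .
\]
\end{proposition}

\begin{proof}
Normalize $k_I(q)=1$. Let $B=K_\lambda(q^I)/(w(\kappa)\jb\lambda^{-c})$, with $c$ from Lemma~\ref{l:BS}, and let $b_n=1\vee\max_{j\le n}[B^j]$. We write $D$ for quantities of the form $\jb\lambda^C$, with $C$ independent of $n$.

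By Lemma~\ref{l:res}, $\|\eta_xB\eta_y\|_{X\to\cC^{a-\rho}}\le D\jb{x-y}^{-m}$. Hence $b_1\le D$, and $\|\eta_xB^j\eta_y\|_{X\to\cC^{a-\rho}}\le Db_n$ for $1\le j\le n$. Next,
\[
K_\lambda(q^I)^j\eta_y\psi=\lambda^{-r}\cR_\lambda(\lambda^{-r}q^I\cR_\lambda)^{j-1}(q^I\eta_y\psi).
\]
Here $\|q^I\eta_y\psi\|_{H^{-a/2}}\le C\|\psi\|_X$, and $|\cR_\lambda|^{1/2}$ maps $H^{-a/2}$ to $L^2$ with norm at most $D$. Writing each $\cR_\lambda$ as a unitary operator between two factors $|\cR_\lambda|^{1/2}$, Lemma~\ref{l:BS} gives $\|B^j\eta_y\|_{X\to L^2}\le D$. By \eqref{interp},
\[
\|\eta_xB^j\eta_y\|_{X\to X}\le\min\big\{Db_n^{1-\vartheta},\,b_n\jb{x-y}^{-m}\big\},\qquad j\le n .
\]
Fix $\vartheta_1\in(0,1)$ with $m(1-\vartheta_1)>d$. A geometric mean shows that the sum of the left-hand side over $x$, or over $y$, is at most $Db_n^{1-\vartheta\vartheta_1}$.

In $\eta_xB^{i+j}\eta_y=\sum_z(\eta_xB^i\eta_z)(\eta_zB^j\eta_y)$, either $|x-z|$ or $|z-y|$ is at least $|x-y|/2$. We use the decay on that factor and sum the other. This gives $b_{2n}\le Db_n^{2-\vartheta\vartheta_1}$. By iteration, $b_n\le\jb\lambda^{Cn^\varsigma}$ with $\varsigma=\log_2(2-\vartheta\vartheta_1)<1$. Since $Cn^\varsigma\le C'+cn/2$, the result follows.
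\end{proof}

We now allow unbounded potentials. Suppose that $\sum_z\jb z^{-m}k_z(q)^n<\infty$ for all $n$. For $x\in\Z^d$ and $n\ge1$ define
\begin{equation}\label{Psi}
\Psi_n(\lambda,x;q^I)=\sum_{z_1,\dots,z_n\in I}\big(K_\lambda(q_{z_1})\cdots K_\lambda(q_{z_n})1\big)(Lx).
\end{equation}
With $z_0=x$, the general term is at most $\jb\lambda^{Cn}\prod_i\jb{z_i-z_{i-1}}^{-m}k_{z_i}(q)$. The series converges absolutely because $\prod_ik_{z_i}\le\sum_ik_{z_i}^n$. If $k_I(q)<\infty$, its sum is $(K_\lambda(q^I)^n1)(Lx)$.

\begin{lemma}\label{l:tele}
For $I\subset I'\subset\Z^d$, $n\ge1$ and $\kappa\ge\e$,
\begin{equation}\label{tele}
|\Psi_n(\lambda,x;q^{I'})-\Psi_n(\lambda,x;q^I)|\le\jb\lambda^{C-cn}w(\kappa)^n\sum_{z\in I'\setminus I}\jb{x-z}^{-m}\big(k_z(q)\vee k_I(q)\big)^n .
\end{equation}
\end{lemma}

\begin{proof}
By absolute convergence we may assume that $I'\setminus I$ is finite. Add its points to $I$ in increasing order of $k_z(q)$. Adding $z$ to the current set $I_0$ changes $\Psi_n$ by
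\[
\sum_{j<n}\big(K_\lambda(q^{I_0\cup\{z\}})^j\,K_\lambda(q_z)\,K_\lambda(q^{I_0})^{n-1-j}1\big)(Lx).
\]
Here $k_{I_0\cup\{z\}}=k_z\vee k_I$. Use Proposition~\ref{p:power} for the two powers, and Lemma~\ref{l:res} for the middle factor in the form $\|\eta_yK_\lambda(q_z)\|_{X\to X}\le\jb\lambda^Ck_z\jb{y-z}^{-m}$. The extra factor $n/w(\kappa)$ is absorbed by changing $C$ and $c$.
\end{proof}

Fix $n_0\ge1$ such that the exponent in \eqref{tele} satisfies $C-cn\le-1-cn/2$ for $n\ge n_0$. For such $n$ put
\[
U_n(t,x;q^I)=\frac1{2\pi i}\int_{\Re\lambda=\kappa}e^{\lambda t}\Psi_n(\lambda,x;q^I)\frac{d\lambda}\lambda,\qquad U=\sum_{n\ge n_0}U_n .
\]
By \eqref{tele} with $I=\emptyset$, the integral converges absolutely and does not depend on $\kappa\ge\e$. Moreover,
\begin{equation}\label{Un}
|U_n(t,x;q^{I'})-U_n(t,x;q^I)|\le C\inf_{\kappa\ge\e}\big(e^{\kappa t}w(\kappa)^n\big)\sum_{z\in I'\setminus I}\jb{x-z}^{-m}(k_z\vee k_I)^n .
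\end{equation}

\begin{proposition}\label{p:U}
Let $\chi>1$ and $\Lambda_\tau(k)=k^{2/\chi}+\tau(1+k^2)$. For $I\subset I'$,
\[
\sum_{n\ge n_0}|U_n(t,x;q^{I'})-U_n(t,x;q^I)|\le C\sum_{z\in I'\setminus I}\jb{x-z}^{-m}\exp\big\{t\Lambda_{4\e}\big(k_z(q)\vee k_I(q)\big)\big\}.
\]
\end{proposition}

\begin{proof}
In the term $z$ of \eqref{Un}, put $k=k_z\vee k_I$ and take $\kappa=\max\{\e,\e k^2,(k/(1-\e))^{2/\chi}\}$. Then $\kappa\le\Lambda_{4\e}(k)$ and $kw(\kappa)\le1-\e+\e^{3/2}\le1-\e/2$. Now sum over $n$.
\end{proof}

\section{Existence of the solution}\label{s:exist}

In this section $\mu$ is arbitrary, and only Lemma~\ref{l:symbol} is used from Section~\ref{s:tech}.

\subsection{Proof of Theorem \ref{th:exist} (i)}
For a real even $\phi\in L^2(\mu)$, and also for $\phi=1$, put
\[
\Upsilon_\phi(\kappa)=\int\frac{\phi(\xi)^2\mu(d\xi)}{\kappa^b+|\xi|^a}.
\]

\textbf{Step 1: a form bound on $\cP_n$.} Let $F\in\cP_n$ be complex-valued, with kernels $f_j$, $\|F\|_2=1$ and $E=\jb{AF,F}<\infty$. The product formula gives
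\[
\E\big[\mathbb I_1(\phi)|F|^2\big]=2\Re\sum_{j<n}\sqrt{j+1}\int\phi(\xi)f_j(\boldsymbol\zeta)\overline{f_{j+1}(\xi,\boldsymbol\zeta)}\,d\mu^{\otimes(j+1)}.
\]
Let $\zeta=\zeta_1+\dots+\zeta_j$ and $v(\xi)=(\kappa^b+|\xi|^a)^{1/2}$. Since $a\le2$, we have $1\le(v(\zeta)+v(\xi+\zeta))/v(\xi)$. Inserting this and using the Cauchy--Schwarz inequality and \eqref{sym1}, we get
\[
\big|\E[\mathbb I_1(\phi)|F|^2]\big|\le4\big(n\Upsilon_\phi(\kappa)\big)^{1/2}(\kappa^b+E)^{1/2}\le\big(16n\kappa^{-b}\Upsilon_\phi(\kappa)\big)^{1/2}\jb{|\lambda^b+A|F,F}.
\]
The form is symmetric. Hence $|\cR_\lambda|^{1/2}\mathbb I_1(\phi)|\cR_\lambda|^{1/2}$ maps $\cP_{n-1}$ to $\cP_n$ with norm at most $(16n\kappa^{-b}\Upsilon_\phi(\kappa))^{1/2}$.

\textbf{Step 2: Laplace inversion.} Consider \eqref{laplace} with $\W_{\delta_j}$ replaced by $\mathbb I_1(\phi_j)$, and call it $\widetilde S(\lambda)$. Step 1 applies to the factors with $j\ge2$. For the two end factors, we have $\||\cR_\lambda|^{1/2}\|\le(\kappa|\lambda|)^{-b/4}$ by \eqref{sym1}, and
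\[
\int_\R|\lambda|^{-1-b/4}\big\||\cR_\lambda|^{1/2}\mathbb I_1(\phi_1)\big\|_2\,dy\le C\kappa^{-b/4}\Upsilon_{\phi_1}(\kappa)^{1/2}
\]
by the Cauchy--Schwarz inequality and \eqref{sym3}. Therefore
\begin{equation}\label{vertical}
\int_\R\|\widetilde S(\kappa+iy)\|_2\,dy\le C\prod_{j=1}^n\big(16n\kappa^{-b-2r}\Upsilon_{\phi_j}(\kappa)\big)^{1/2}.
\end{equation}
By multilinearity, \eqref{dalang} and dominated convergence, $\widetilde S_{n,\boldsymbol\delta}(\kappa+i\,\cdot)$ is Cauchy in $L^1(\R;L^2(\Omega))$ as $\boldsymbol\delta\to0$. By the inversion formula, $S_{n,\boldsymbol\delta}(t)$ converges in $L^2(\Omega)$, locally uniformly in $t$. Taking $\kappa=n/t$ in \eqref{vertical} gives
\begin{equation}\label{Snbound}
\sup_{\boldsymbol\delta}\sup_{s\le t}\|S_{n,\boldsymbol\delta}(s)\|_2\le C\big(16e^2t\,\Theta(n/t)\big)^{n/2},\qquad\Theta(\kappa)=\kappa^{1-b-2r}\Upsilon_1(\kappa).
\end{equation}

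\textbf{Step 3: summation.} With $R=\kappa^{b/a}$,
\[
\Theta(\kappa)=R^{-\alpha_c}\int\frac{\mu(d\xi)}{1+|\xi/R|^a}\ge\tfrac12R^{-\alpha_c}\mu(B_R).
\]
If $b+2r\ge1$, then \eqref{dalang} implies $\Theta(\kappa)\to0$, and so $\ell=0$. If $b+2r<1$, then $\alpha_c<a$, and a decomposition into the shells $|\xi|\approx2^jR$ gives $\limsup_{\kappa\to\infty}\Theta(\kappa)\le C\ell$.

In both cases \eqref{Snbound} decays geometrically in $n$ when $t<c/\ell$. If $\ell=0$, it decays faster than any geometric sequence, and \eqref{hyper} gives convergence in $L^p$. Finally, $\sum_n\W_\delta S_n(s)$ converges in $L^2$ uniformly for $s\le t$. So the integral in \eqref{mild} equals
\[
\sum_{n\ge1}\ \lim_{\delta_1,\dots,\delta_{n-1}\to0}S_{n,(\delta_1,\dots,\delta_{n-1},\delta)}(t).
\]
By \eqref{Snbound} and dominated convergence, this tends to $u(t)-1$ as $\delta\to0$. \qed

\subsection{Proof of Theorem \ref{th:exist} (ii)}
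Take all $\delta_j$ equal to $\delta$.

\textbf{Step 1: Dalang's condition.} By \eqref{laplace},
\[
\E S_{2,\boldsymbol\delta}(t)=\int e^{-\delta|\xi|^2}H(t,|\xi|^a)\mu(d\xi),
\]
where $H(\cdot,E)$ has Laplace transform $\lambda^{-1-b-2r}(\lambda^b+E)^{-1}$. In particular $H(t,\cdot)$ is bounded. The transform of $EH(\cdot,E)$ is $\lambda^{-1-b-2r}-\lambda^{-1-2r}(\lambda^b+E)^{-1}$. By \eqref{sym1}, the second term tends to $0$ in $L^1$ of the line $\Re\lambda=1$ as $E\to\infty$. Thus $EH(t,E)\to t^{b+2r}/\Gamma(1+b+2r)$. If \eqref{dalang} fails, then $\E S_{2,\boldsymbol\delta}(t)\to\infty$ for every $t>0$, and there is no solution.

\textbf{Step 2: the bound on $\ell$.} By Step 3 above, we may assume that $b+2r<1$. Since $b\le1$, the function $x\mapsto E_{b,b+r}(-x)$ is completely monotone \cite{Sch}, hence nonnegative and nonincreasing. By Wick's formula, $m_n(t)=\E S_{2n,\boldsymbol\delta}(t)$ is a mixture, with respect to a positive measure independent of $t$, of integrals
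\[
\int_{0=s_0<s_1<\dots<s_{2n}<t}\ \prod_{j=1}^{2n}\widehat G(s_j-s_{j-1},\zeta_j)\,d\mathbf s .
\]
So $m_n(t)$ is nondecreasing and $t^{-2n(b+r)}m_n(t)$ is nonincreasing. As $b+r<1$, this gives $m_n(s)\le(1+(s/t)^{2n})m_n(t)$. With $\kappa=n/t$,
\[
(1+4^n)\,m_n(t)\ge\kappa\int_0^\infty e^{-\kappa s}m_n(s)\,ds=\kappa^{-2nr}\,\E\big[(\cR_\kappa\W_\delta)^{2n}1\big].
\]
Let $\mathsf X$ be the stable process with generator $-A$, started at $0$, and let $\mathsf e$ be an independent exponential time of rate $\kappa^b$. As in \cite{CH,GSW}, the Markov property gives $(\cR_\kappa\W_\delta)^{2n}1=\mathbf E(\int_0^{\mathsf e}\W_\delta(\mathsf X_s)ds)^{2n}/(2n)!$. Hence
\[
\E\big[(\cR_\kappa\W_\delta)^{2n}1\big]=\frac1{2^nn!}\,\mathbf E\Big(\int\Big|\int_0^{\mathsf e}e^{i\xi\cdot\mathsf X_s}ds\Big|^2e^{-\delta|\xi|^2}\mu(d\xi)\Big)^n .
\]
Put $R_n=\kappa^{b/a}$. Consider the event that $n\le\kappa^b\mathsf e\le n+1$ and $|\mathsf X_s|\le1/R_n$ for all $s\le(n+1)\kappa^{-b}$. By scaling and the Markov property, it has probability at least $c^n$. On this event, the time integral has real part at least $n\kappa^{-b}/2$ for $|\xi|\le R_n$. Letting $\delta\to0$, we obtain
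\[
\E S_{2n}(t)\ge\big(cn\kappa^{-2b-2r}\mu(B_{R_n})\big)^n=\big(ct\,R_n^{-\alpha_c}\mu(B_{R_n})\big)^n .
\]
For $t<t_0$ the left-hand side tends to $0$. Since $R_{n+1}/R_n\to1$, it follows that $ct\ell\le1$. \qed

\section{Upper bound}\label{s:up}

From now on Assumption H holds. The $j$-th dyadic block of $\W$ has variance $O(2^{j\alpha})$. By the Besov embedding, $\|\eta_z^2\W\|_{\cC^{-\rho}}$ has all moments, and $\|\eta_z^2(\W_\delta-\W)\|_{\cC^{-\rho}}\to0$ in every $L^p(\Omega)$. By \eqref{kz}, $k_z(\W)$ is $\Sigma$-Lipschitz in the Cameron--Martin directions, and its law does not depend on $z$. Gaussian concentration \cite{Le} gives $\P(k_z(\W)>\E k_z(\W)+\Sigma y)\le e^{-y^2/2}$, so
\begin{equation}\label{fernique}
\E\exp\big\{(1-\tau)k_z(\W)^2/(2\Sigma^2)\big\}<\infty,\qquad0<\tau<1 .
\end{equation}

Since $\cR_\lambda$ has an integrable kernel, \eqref{laplace} with all $\delta_j=\delta$ equals $\lambda^{-1}\Psi_n(\lambda,0;\W_\delta)$. By multilinearity and the bound on the terms of \eqref{Psi}, this tends to $\lambda^{-1}\Psi_n(\lambda,0;\W)$ in $L^2(\Omega)$ for each $\lambda$. By \eqref{vertical}, it also converges in $L^1$ of a vertical line. Therefore
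\begin{equation}\label{ident}
S_n(t)=U_n(t,0;\W)\quad\text{a.s.},\qquad n\ge n_0 .
\end{equation}

\begin{proof}[Proof of convergence in Theorem \ref{th:crit}]
By \eqref{fernique}, $\|k_z(\W)^n\|_p\le C((1+\e)\Sigma^2pn/e)^{n/2}$. Use \eqref{scaling}, and then \eqref{ident} and \eqref{Un} with $I=\emptyset$ and $\kappa=1$:
\[
\|S_n(t)\|_p=(2t/n)^{n/2}\|S_n(n/2)\|_p\le C(1+\e^2)^n\big(2(1+\e)p\Sigma^2t\big)^{n/2}.
\]
This is summable if $2p\Sigma^2t<1$ and $\e$ is small.
\end{proof}

Until Section~\ref{ss:crit} we assume that $\chi>1$ and $p\ge d/m$. If $a<2$, this means $p\ge p_c$. If $a=2$, it covers any range $p\ge p_0$ by the choice of $m$. Set
\begin{equation}\label{TN}
T=\Big(\frac{2\Sigma^2p}\chi\Big)^{\beta-1}t^\beta,\qquad N=\Big(\frac Tt\Big)^\chi=\frac{2\Sigma^2pT}\chi,\qquad V=N^{-1/2}\W .
\end{equation}
Then $T/\beta=\frac12\mathbf Mp^{\beta-1}t^\beta$. All limits below are taken as $T\to\infty$ and are uniform in $p\ge d/m$. By \eqref{scaling} and \eqref{ident},
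\begin{equation}\label{law}
u(t,x)\overset d=Y+U(T,0;V),\qquad Y=\sum_{n<n_0}N^{-n/2}S_n(T).
\end{equation}
Since $\|N^{-n/2}S_n(T)\|_2=C_nt^{\chi n/2}$ and $pt^\chi=cT^{\chi-1}$, \eqref{hyper} gives, for large $T$,
\begin{equation}\label{Y}
\|Y\|_{pT}\le T^C,\qquad\P(|Y|>e^{\e T})\le e^{-\e pT^2/2}.
\end{equation}
Define
\[
\Xi_\tau(x)=\sum_z\jb{x-z}^{-m}\exp\big\{T\Lambda_\tau(k_z(V)+\tau)\big\}.
\]

\begin{lemma}\label{l:Xi}
There are $C_1,\tau_0>0$ depending only on $\chi$ such that, for $0<\tau\le\tau_0$ and all $x$,
\[
\|\Xi_\tau(x)\|_p\le C_{\e,\tau}\,e^{(1/\beta+C_1\tau)T}.
\]
\end{lemma}

\begin{proof}
Young's inequality gives $k^{2/\chi}\le sk^2/\chi+s^{1-\beta}/\beta$ for $s>0$. Take $s=(1-\tau)^3-\chi\tau$ and use $(k+\tau)^2\le(1+\tau)k^2+2\tau$. This yields
\[
\Lambda_\tau(k+\tau)\le1/\beta+C_1\tau+(1-\tau)^2k^2/\chi .
\]
Let $p'=p/(1-\tau)$. By \eqref{TN}, $p'T(1-\tau)^2k_z(V)^2/\chi=(1-\tau)k_z(\W)^2/(2\Sigma^2)$. So by \eqref{fernique}, each exponential in $\Xi_\tau$ has $L^{p'}$-norm at most $Ce^{(1/\beta+C_1\tau)T}$. The functional $\|\cdot\|_{p'}^{p'\wedge1}$ is subadditive, and $m(p'\wedge1)\ge\min\{m,d/(1-\tau)\}>d$. Hence the sum over $z$ converges, uniformly in $p$.
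\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{th:mom} and \ref{th:tail}]
Proposition~\ref{p:U} gives $|U(T,0;V)|\le C\,\Xi_{4\e}(0)$. By \eqref{law}, \eqref{Y} and Lemma~\ref{l:Xi}, and since $\e$ is arbitrary,
\[
\log\|u(t,x)\|_p\le(1/\beta+o(1))T .
\]
For $p<p_c$, use $\|u\|_p\le\|u\|_{p_c}$. The upper bounds in Theorem~\ref{th:tail} follow from Markov's inequality. For $y\le\beta y_0$ we apply it with $p=p_c$. For $y\ge\beta y_0$ we choose $p$ so that $T=yt^\beta$, and note that then
\begin{equation}\label{rate}
pT-pT/\beta=pT/\chi=y^\chi t^\beta/(2\Sigma^2).\qedhere
\end{equation}
\end{proof}

\section{Lower bound}\label{s:low}

\subsection{A nearly optimal peak}
If $b+r>2$, then $r>0$, and we take $\e$ so small that
\begin{equation}\label{cos}
(1+\e)\cos^r\big(\pi/(b+r)\big)<1 .
\end{equation}
By Lemma~\ref{l:GN}, duality in $\cH$ and normalization, there is $f\in\mathcal S$ such that $h=\gamma*f$ satisfies
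\begin{equation}\label{peak}
\Sigma\|f\|_\cH\le1+\e,\qquad\sup_{g\in\cF}\frac{\jb{h,|g|^2}}{1+\cE(g)}=1 .
\end{equation}
By \eqref{kz}, $k_z(h)\le1+\e$ for all $z$, and the set $J=\{z:k_z(h)>\e\}$ is finite.

\begin{lemma}\label{l:peak}
\begin{enumerate}[(i)]
\item There is $\kappa_1\in(\frac12,1)$ such that $(1-2\e)w(\kappa_1)<1$ and $1-K_\lambda(h)$ is invertible on $X$ for $\Re\lambda\ge\kappa_1$, $\lambda\ne1$.
\item The number $1$ is an isolated, algebraically simple eigenvalue of $K_1(h)$. The corresponding analytic eigenvalue $\mathfrak e(\lambda)$ of $K_\lambda(h)$ has $\mathfrak e'(1)<0$.
\item The residue $\phi_0$ of $(1-K_\lambda(h))^{-1}1$ at $\lambda=1$ is strictly positive and integrable, and $\int h\phi_0>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $h$ vanishes at infinity, multiplication by $h$ is compact from $X$ to $\cC^{-\rho}$. So $K_\lambda(h)$ is compact on $X$. For $\kappa\ge\frac12$ and large $|\lambda|$, the Neumann series converges by Proposition~\ref{p:power}. By the analytic Fredholm theorem, invertibility fails at finitely many points of this half-plane. Since $(1-2\e)w(1)<1$, it suffices to exclude $\kappa\ge1$, $\lambda\ne1$.

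Suppose that $\kappa\ge1$ and $0\ne\phi=K_\lambda(h)\phi$. Then $\phi=(1-K_\lambda(h^{J^c}))^{-1}K_\lambda(h^J)\phi$, so $|\phi(x)|\le C\jb x^{-m}$ by Proposition~\ref{p:power}. Thus $\phi\in L^1\cap H^a$. Normalize $\phi\in\cF$ and put $E=\cE(\phi)>0$. Then
\begin{equation}\label{numrange}
\lambda^{b+r}+\lambda^rE=\jb{h,|\phi|^2}\in\R .
\end{equation}
A real $\lambda>1$ contradicts \eqref{peak}. If $\lambda$ is not real, taking imaginary parts forces $(b+r)|\arg\lambda|\ge\pi$. Hence $b+r>2$, and $|\lambda|^r>1+\e$ by \eqref{cos}. By \eqref{sym2}, the left-hand side of \eqref{numrange} then exceeds $(1+\e)c_\sigma E^\sigma$ in modulus. This contradicts Lemma~\ref{l:GN} and \eqref{peak}.

(ii) The operator $\cR_1^{1/2}h\cR_1^{1/2}$ is compact on $L^2$, so the supremum in \eqref{peak} is attained. Thus $-1$ is an eigenvalue of $A-h$ and is the bottom of its spectrum. The kernel of $e^{-t(A-h)}$ dominates $e^{-t\|h\|_\infty}$ times the strictly positive kernel of $e^{-tA}$. By the Perron--Frobenius theorem \cite[Section XIII.12]{RS}, this eigenvalue is simple and has a strictly positive eigenfunction $g_0\in\cF$. Iterating $g_0=\cR_1(hg_0)$ shows that $g_0$ lies in every $H^s$, and so in $X$. By the proof of (i), $g_0\in L^1$, and $g_0$ spans the kernel of $1-K_1(h)$.

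The bounded functional $\mathfrak l(\psi)=\int hg_0\psi$ satisfies $\mathfrak l\circ K_1(h)=\mathfrak l$ and $\mathfrak l(g_0)=1+\cE(g_0)>0$. So the eigenvalue is algebraically simple, with spectral projection $g_0\mathfrak l(\cdot)/\mathfrak l(g_0)$. Moreover,
\[
\mathfrak e'(1)=\frac{\mathfrak l(-rg_0-b\cR_1g_0)}{\mathfrak l(g_0)}=-r-\frac b{\mathfrak l(g_0)}<0 .
\]

(iii) Integrating $g_0=\cR_1(hg_0)$ gives $\mathfrak l(1)=\int hg_0=\int g_0>0$. Hence $\phi_0=-g_0\mathfrak l(1)/(\mathfrak l(g_0)\mathfrak e'(1))$ is a positive multiple of $g_0$.
\end{proof}

\subsection{The contribution of the peak}
The next statement is deterministic. The peak is at the origin and the solution is observed at $Lx$.

\begin{proposition}\label{p:pole}
Consider a sequence of real potentials $V$, points $x\in\Z^d$ and times $T\to\infty$ such that $\Xi_{5\e}(x)<\infty$ and
\begin{equation}\label{quiet}
\sum_z\big(\jb z^{-m}+\jb{x-z}^{-m}\big)k_z(V)\to0 .
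\end{equation}
Suppose that either $x=0$ throughout, or $a<2$ and $|x|\to\infty$. Then
\[
U(T,x;V+h)=\jb x^{-m}e^{(1+o(1))T}+O\big(\Xi_{5\e}(x)\big).
\]
\end{proposition}

\begin{proof}
Let $q=V+h$ and $I=\{z\notin J:k_z(q)\le1-2\e\}$.

\textbf{Step 1: the other peaks.} Eventually $k_{I\cup J}(q)\le1+2\e$. For $z\notin I\cup J$ we therefore have $k_z(q)\vee k_{I\cup J}(q)\le k_z(q)+4\e\le k_z(V)+5\e$. For $z\in I$ we have $k_z(q)\le k_z(V)+\e$. By Proposition~\ref{p:U},
\[
|U(T,x;q)-U(T,x;q^{I\cup J})|+|U(T,x;q^I)|\le C\,\Xi_{5\e}(x).
\]
It remains to evaluate $\mathcal D=U(T,x;q^{I\cup J})-U(T,x;q^I)$.

\textbf{Step 2: a single pole.} For $\kappa\ge\kappa_1$, omitting $\lambda$ from the notation, put
\[
Z=(1-K(q^I))^{-1},\quad Z_0=(1-K(h^{J^c}))^{-1},\quad B=ZK(q^J),\quad B_0=Z_0K(h^J).
\]
By Proposition~\ref{p:power}, $[Z]+[Z_0]\le\jb\lambda^C$. Consequently
\begin{equation}\label{range}
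\|\eta_zB\|_{X\to X}+\|\eta_zB_0\|_{X\to X}\le\jb\lambda^C\jb z^{-m}.
\end{equation}
The potential $v=q^I-h^{J^c}$ is bounded in $\cC^{-\rho}$. By \eqref{quiet}, $\eta_zv\to0$ for each $z$, and $V^J\to0$. Now
\[
B-B_0=ZK(V^J)+ZK(v)B_0,\qquad Z1-Z_01=ZK(v)Z_01 .
\]
The first identity and \eqref{range} show that $B\to B_0$ in operator norm. The second and dominated convergence show that $\eta_z(Z1-Z_01)\to0$ in $X$ for each $z$. Hence $BZ1\to B_0Z_01$ in $X$. All these limits are locally uniform in $\lambda$.

We have $1-K(q^{I\cup J})=Z^{-1}(1-B)$. This operator is invertible for $|\lambda|$ larger than a fixed constant, by Proposition~\ref{p:power}. On the remaining compact set, the analytic family $\widetilde K=1-Z_0^{-1}(1-B)$ converges in norm to $K(h)$. By Lemma~\ref{l:peak}(i), $1-\widetilde K$ is eventually invertible outside any given small disk around $1$. Inside the disk, the simple eigenvalue $\mathfrak e(\lambda)$ persists as a simple analytic eigenvalue $\tilde{\mathfrak e}(\lambda)\to\mathfrak e(\lambda)$ of $\widetilde K$, and the rest of the spectrum stays away from $1$ \cite[Chapters IV and VII]{Kato}. By Hurwitz's theorem, $\tilde{\mathfrak e}-1$ has exactly one zero $\lambda_*$ there. It is simple and tends to $1$. It is real because the potentials are real. Thus
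\[
\Phi_\lambda:=(1-K(q^{I\cup J}))^{-1}1-Z1=(1-B)^{-1}BZ1=B(1-B)^{-1}Z1
\]
is analytic for $\kappa\ge\kappa_1$, apart from at most a simple pole at $\lambda_*$.

On compact sets that avoid $1$, the second expression shows that $\Phi_\lambda\to(1-K(h))^{-1}1-Z_01$ in $X$. The third and \eqref{range} show that $\|\eta_z\Phi_\lambda\|_X\le C\jb z^{-m}$ there. Integrating over a fixed circle, we see that the residue $\phi$ of $\Phi$ at $\lambda_*$ is real and satisfies
\begin{equation}\label{res}
\phi\to\phi_0\ \text{ in }X,\qquad\|\eta_z\phi\|_X\le C\jb z^{-m}.
\end{equation}
Since the pole is simple, $\phi=K_{\lambda_*}(q^{I\cup J})\phi$.

\textbf{Step 3: the residue.} We claim that $\jb x^m\phi(Lx)$ has a positive limit. If $x=0$, this follows from \eqref{res}. Otherwise $m=d+a$, and we use
\[
\phi(Lx)=\lambda_*^{-r}\sum_{z\in I\cup J}\cR_{\lambda_*}(q_z\phi)(Lx).
\]
By \eqref{res} and Lemma~\ref{l:res}, the term $z$ is at most $Ck_z(q)\jb z^{-m}\jb{x-z}^{-m}$ in modulus. The terms with $|x-z|\le|x|/2$ add up to $o(\jb x^{-m})$, by \eqref{quiet} and because $k_z(h)\to0$ as $|z|\to\infty$. The others are bounded by $C\jb x^{-m}\jb z^{-m}$. Each fixed $z$ eventually belongs to $I\cup J$, and $q_z\phi\to h_z\phi_0$ in $\cC^{-\rho}$. By \eqref{block}, \eqref{far} and dominated convergence,
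\[
|Lx|^m\phi(Lx)\to c_{d,a}\sum_z\int h_z\phi_0=c_{d,a}\int h\phi_0>0 .
\]

\textbf{Step 4: moving the contour.} Let $\Delta_n(\lambda)=\Psi_n(\lambda,x;q^{I\cup J})-\Psi_n(\lambda,x;q^I)$. For large $\kappa$,
\[
\mathcal D=\frac1{2\pi i}\int_{\Re\lambda=\kappa}e^{\lambda T}Q(\lambda)\frac{d\lambda}\lambda,\qquad Q=\sum_{n\ge n_0}\Delta_n=\Phi_\lambda(Lx)-\sum_{1\le n<n_0}\Delta_n .
\]
The last expression continues $Q$ to $\Re\lambda\ge\kappa_1$. Outside a fixed small disk around $1$, we have $|Q(\lambda)|\le C\jb x^{-m}|\lambda|^{-1}$. This follows from \eqref{tele} for large $|\lambda|$, and from \eqref{tele} and Step 2 for bounded $|\lambda|$. Moving the line to $\Re\lambda=\kappa_1$ gives
\[
\mathcal D=\lambda_*^{-1}e^{\lambda_*T}\phi(Lx)+O\big(\jb x^{-m}e^{\kappa_1T}\big)=\jb x^{-m}e^{(1+o(1))T}.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems \ref{th:mom} and \ref{th:tail}}
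We return to $V=N^{-1/2}\W$. The sum in \eqref{quiet} has mean at most $CN^{-1/2}$, uniformly in $x$. Proposition~\ref{p:pole} holds along every admissible sequence, so its error terms are uniform as that sum tends to $0$. It therefore applies with $o(1)$ understood in probability. By Lemma~\ref{l:Xi}, uniformly in $x$,
\begin{equation}\label{Xip}
\P\big(\Xi_\tau(x)\le e^{(1/\beta+2C_1\tau)T}\big)\to1 .
\end{equation}

\textbf{Step 1: a peak at the origin.} For small $\e$, Proposition~\ref{p:pole} and \eqref{Xip} show that the event $\mathcal A=\{U(T,0;V+h)\ge2e^{(1-\e)T}\}$ has probability tending to $1$. We use the Cameron--Martin formula and restrict to $\{W(f)\le0\}$. By \eqref{TN} and \eqref{peak}, for large $T$,
\[
\P\big(U(T,0;V)\ge2e^{(1-\e)T}\big)=\E\big[\mathbf 1_{\mathcal A}\,e^{-\sqrt NW(f)-N\|f\|_\cH^2/2}\big]\ge\tfrac14e^{-(1+\e)^2pT/\chi}.
\]
By \eqref{law} and \eqref{Y},
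\[
\P\big(u(t,x)\ge e^{(1-\e)T}\big)\ge\tfrac15e^{-(1+\e)^2pT/\chi}.
\]
Since $1-1/\chi=1/\beta$ and $\e$ is arbitrary, this proves the lower bound in Theorem~\ref{th:mom} for $p\ge d/m$. It also proves Theorem~\ref{th:tail}(ii) for $y\ge\beta y_0$: choose $p$ with $T=y't^\beta$ for some $y'>y$, use \eqref{rate}, and let $y'\downarrow y$. This completes the case $a=2$.

\textbf{Step 2: the cost of a distant peak.} From now on $a<2$ and $p=p_c=d/m$, so that $T=\beta y_0t^\beta$. Fix $\varrho\in(0,1/\chi)$ and put $R=e^{\varrho T/m}$. Let $\mathsf x$ be uniform on $\{x\in\Z^d:R\le|x|\le2R\}$ and independent of the noise. If $10C_1\e<1/\chi-\varrho$, then Proposition~\ref{p:pole} and \eqref{Xip} give
\begin{equation}\label{planted}
U(T,\mathsf x;V+h)=e^{(1-\varrho+o(1))T}\quad\text{in probability}.
\end{equation}
We claim that, uniformly in $\zeta\in[0,1]$ and Borel sets $\mathcal B\subset\R$,
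\begin{equation}\label{unplant}
\begin{gathered}
\P\big(U(T,\mathsf x;V+\zeta h)\in\mathcal B\big)\le o(1)+\big\{\Pi_\zeta\,\P\big(U(T,0;V)\in\mathcal B\big)\big\}^{1/2},\\
\Pi_\zeta=1+o(1)+\exp\big\{p_cT\big(\zeta^2(1+\e)^2/\chi-\varrho+o(1)\big)\big\}.
\end{gathered}
\end{equation}

To prove this, let $N_x=\zeta\sqrt N\,W(f(\cdot+Lx))$. These Gaussian variables have variance
\[
v=\zeta^2N\|f\|_\cH^2\le2\zeta^2(1+\e)^2p_cT/\chi
\]
and covariance $v\,\mathfrak c(Lx-Lx')$, with $\mathfrak c$ as in Lemma~\ref{l:corr}. We have $U(T,x;q)=U(T,0;q(\cdot+Lx))$. By stationarity and the Cameron--Martin formula, the left-hand side of \eqref{unplant} equals $\E[D\,\mathbf 1\{U(T,0;V)\in\mathcal B\}]$, where $D$ is the average of $e^{N_x-v/2}$ over $x$.

Let $\widetilde D$ be the same average with the additional factor $\mathbf 1\{N_x\le v+T^{2/3}\}$. Then $\E[D-\widetilde D]=\P(N_0>T^{2/3})\to0$. Moreover, $\E\widetilde D^2$ is at most the average over $x,x'$ of
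\[
\min\big\{e^{v/2+T^{2/3}},\ e^{v\mathfrak c(Lx-Lx')}\big\}.
\]
Let $c_1$ be as in Lemma~\ref{l:corr}. Since $v\le C\log R$ and $\mathfrak c$ vanishes at infinity, there is a fixed $R_0$ such that $e^{v|\mathfrak c(Lx-Lx')|}\le R^{c_1/2}$ for $|x-x'|>R_0$. For these pairs $e^{v\mathfrak c}\le1+v|\mathfrak c|R^{c_1/2}$, so they contribute at most $1+CvR^{-c_1/2}$. The other pairs contribute at most $CR^{-d}e^{v/2+T^{2/3}}$, and $R^{-d}=e^{-p_c\varrho T}$. Thus $\E\widetilde D^2\le\Pi_\zeta$, and \eqref{unplant} follows from the Cauchy--Schwarz inequality.

Now let $y_0<y<\beta y_0$, and take any $\varrho>0$ with $(1-\varrho)\beta y_0>y$. By \eqref{planted}, \eqref{unplant} with $\zeta=1$, \eqref{law} and \eqref{Y},
\[
\liminf_{t\to\infty}t^{-\beta}\log\P\big(u(t,x)\ge e^{yt^\beta}\big)\ge-p_c\beta y_0\big((1+\e)^2/\chi-\varrho\big).
\]
As $\e\to0$ and $\varrho\uparrow1-y/(\beta y_0)$, the right-hand side tends to $-p_c(y-y_0)$. This completes the proof of Theorem~\ref{th:tail}(ii).

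\textbf{Step 3: lowering the peak.} Fix a small $\tau>0$ and let $\varrho=(1-\tau)/\chi$. Take $\e\le\tau/4$ so small that \eqref{planted} holds. Then $(1+\e)^2(1-\tau)<1$, so $\Pi_\zeta\to1$ uniformly for $\zeta\le1-\tau$. Thus a slightly lower peak costs nothing, and we must transfer \eqref{planted} to it.

Consider $F(\zeta)=U(T,\mathsf x;V+\zeta h)$ in the complex disk $|\zeta-1|<4\tau$. There
\[
k_z(V+\zeta h)\le k_z(V)+k_z(h)+9\tau .
\]
This is at most $k_z(V)+10\tau$ for $z\notin J$. With probability tending to $1$, it is at most $1+11\tau$ for all $z\in J$. Each $U_n(T,\mathsf x;V+\zeta h)$ is a polynomial in $\zeta$. By Proposition~\ref{p:U} and \eqref{Xip}, with probability tending to $1$, $F$ is holomorphic in the disk and
\[
|F|\le C\,\Xi_{10\tau}(\mathsf x)+Ce^{(\Lambda_\tau(1+11\tau)-\varrho)T}\le e^{(1/\beta+C_2\tau)T},
\]
where $C_2$ depends only on $\chi$. By \eqref{planted}, also $|F(1)|\ge e^{T/\beta}$ with probability tending to $1$.

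When both hold, Lemma~\ref{l:sub} shows that the set of $\zeta\in[1-2\tau,1-\tau]$ with $|F(\zeta)|<e^{(1/\beta-\sqrt\tau)T}$ has relative measure at most $C_0C_2\sqrt\tau$. By Fubini's theorem, there is a deterministic $\zeta_T$ in this interval with
\[
\P\big(|F(\zeta_T)|\ge e^{(1/\beta-\sqrt\tau)T}\big)\ge1-C_0C_2\sqrt\tau-o(1).
\]
By \eqref{unplant}, \eqref{law} and \eqref{Y},
\[
\liminf_{t\to\infty}\P\big(|u(t,x)|\ge\tfrac12e^{(1/\beta-\sqrt\tau)T}\big)\ge(1-C_0C_2\sqrt\tau)^2 .
\]
Letting $\tau\to0$ and using the upper bound of Section~\ref{s:up}, we obtain Theorem~\ref{th:tail}(i). It implies $\liminf_{t\to\infty}t^{-\beta}\log\|u(t,x)\|_{p_0}\ge y_0$ for every $p_0>0$. This is the lower bound in Theorem~\ref{th:mom} for $p_0\le p\le p_c$. \qed

\subsection{Divergence in Theorem \ref{th:crit}}\label{ss:crit}
Let $\chi=1$, and suppose that the expansion converges in $L^p$ at a time $t_1>0$. By \eqref{scaling}, $\|S_n(t)\|_p\le C(t/t_1)^{n/2}$ for all $n$ and $t$.

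Let $u^*$ be the solution with $r$ replaced by $r+\frac12$. It has the same $\Sigma$, and its other constants are $\chi=\beta=2$ and $\mathbf M=\Sigma^2$. By \eqref{laplace}, its $n$-th term is $I^{n/2}S_n$. Minkowski's inequality gives
\[
\|u^*(t,x)\|_p\le C\sum_{n\ge0}\frac{\Gamma(1+n/2)}{n!}\Big(\frac t{\sqrt{t_1}}\Big)^n=C\int_0^\infty e^{-y+t\sqrt{y/t_1}}dy=e^{(1+o(1))t^2/(4t_1)}.
\]
By Theorem~\ref{th:mom}, $\log\|u^*(t,x)\|_p\sim\frac12p\Sigma^2t^2$. Hence $t_1\le1/(2p\Sigma^2)$. \qed

\appendix
\section{Some technical lemmas}

\begin{lemma}\label{l:res}
Let $\Re\lambda\ge\e$. The operator $\cR_\lambda$ is convolution with an integrable kernel $\cR_\lambda(\cdot)$, and it maps $\cC^{-\rho}$ to $\cC^{a-\rho}$ with norm at most $\jb\lambda^C$. If $v$ is supported in $\operatorname{supp}\eta_y$, then
\begin{equation}\label{block}
\|\eta_x\cR_\lambda v\|_{\cC^{a-\rho}}\le\jb\lambda^C\jb{x-y}^{-m}\|v\|_{\cC^{-\rho}}.
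\end{equation}
If $a<2$, there is $c_{d,a}>0$ such that
\begin{equation}\label{far}
|x|^{d+a}\cR_\lambda(x)\to c_{d,a}\qquad\text{as }|x|\to\infty\text{ and }\lambda\to1\text{ in }\R .
\end{equation}
\end{lemma}

\begin{proof}
We have $|\lambda^b+E|\ge\e^b$ by \eqref{sym1}, and $|\lambda^b+E|\ge E/2$ for $E\ge2|\lambda|^b$. So $\mathfrak r(\xi)=(\lambda^b+|\xi|^a)^{-1}$ satisfies $|\mathfrak r|\le\jb\lambda^C(1+|\xi|^a)^{-1}$ and
\[
|\partial^j\mathfrak r(\xi)|\le\jb\lambda^{C_j}|\xi|^{-|j|}\min\{|\xi|^a,|\xi|^{-a}\},\qquad|j|\ge1 .
\]
Subtract from $\mathfrak r$ the constant $\mathfrak r(0)$ times a smooth cutoff equal to $1$ near the origin, and decompose the rest into pieces with $|\xi|\approx2^i$, $i\in\Z$. For every $n$, the kernel of piece $i$ is at most $\jb\lambda^{C_n}2^{id-|i|a}(1+2^i|x|)^{-n}$, and each derivative costs a factor $2^i$. This gives integrability, the mapping property, and $|\partial^j\cR_\lambda(x)|\le\jb\lambda^{C_j}|x|^{-d-a}$ for $|x|\ge1$. If $a=2$, then $\mathfrak r$ is smooth at the origin and any exponent may replace $d+a$. The mapping property gives \eqref{block} for bounded $|x-y|$, and the kernel bounds give it otherwise.

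For $a<2$, the stable density satisfies $|x|^{d+a}p_1(x)\to c_{d,a}>0$ \cite{BG}. By scaling, $|x|^{d+a}p_s(x)$ is at most $Cs$ and tends to $c_{d,a}s$. Now \eqref{far} follows from $\cR_\lambda(x)=\int_0^\infty e^{-\lambda^bs}p_s(x)\,ds$.
\end{proof}

\begin{lemma}\label{l:corr}
Under Assumption H, let $f\in\mathcal S$ with $\|f\|_\cH>0$, and let $\mathfrak c(y)=\jb{f,f(\cdot+y)}_\cH/\|f\|_\cH^2$. Then $\mathfrak c$ vanishes at infinity, and there is $c_1>0$ such that
\[
\sum_{x\in\Z^d,\,|x|\le R}|\mathfrak c(Lx)|\le CR^{d-c_1},\qquad R\ge1 .
\]
\end{lemma}

\begin{proof}
The function $\mathfrak c$ is the Fourier transform of the probability measure $\mu_f=|\widehat f|^2\mu/\|f\|_\cH^2$. So it is Lipschitz, and it vanishes at infinity because $\mu_f$ has a density. Since $\mu(B_s)=s^\alpha\mu(B_1)$ and $\widehat f$ decays rapidly, every centered spherical shell of width $1/R$ has $\mu_f$-measure at most $CR^{-(\alpha\wedge1)}$. Hence
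\[
R^{-d}\int\mathfrak c(y)^2e^{-|y|^2/2R^2}dy=C\iint e^{-R^2|\xi-\xi'|^2/2}\mu_f(d\xi)\mu_f(d\xi')\le CR^{-(\alpha\wedge1)}.
\]
By the Lipschitz property, $|\mathfrak c(Lx)|^{d+2}\le C\int_{|y-Lx|\le1/2}\mathfrak c(y)^2dy$. H\"older's inequality gives the claim with $c_1=(\alpha\wedge1)/(d+2)$.
\end{proof}

\begin{lemma}\label{l:sub}
There is an absolute constant $C_0$ with the following property. If $F$ is holomorphic and $|F|\le e^B$ in the disk $|\zeta-1|<4\tau$, then
\[
\frac1\tau\int_{1-2\tau}^{1-\tau}\big(B-\log|F(\zeta)|\big)\,d\zeta\le C_0\big(B-\log|F(1)|\big).
\]
\end{lemma}

\begin{proof}
Assume $F(1)\ne0$, and rescale to the unit disk, where the interval becomes $[-\frac12,-\frac14]$. By the Blaschke factorization, $B-\log|F|$ is a nonnegative harmonic function plus the sum of $\log|(1-\bar z\zeta)/(\zeta-z)|$ over the zeros $z$. Harnack's inequality handles the harmonic part. The integral of the term $z$ is at most $C$ if $|z|\le\frac34$, and at most $C(1-|z|)$ otherwise. In both cases it is at most $C\log(1/|z|)$, which is $C$ times the value of that term at the center.
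\end{proof}

\begin{thebibliography}{99}
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{BCC} R. M. Balan, L. Chen and X. Chen, Exact asymptotics of the stochastic wave equation with time-independent noise, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 58 (2022), 1590--1620.
\bibitem{BG} R. M. Blumenthal and R. K. Getoor, Some theorems on stable processes, \emph{Trans. Amer. Math. Soc.} 95 (1960), 263--273.
\bibitem{Br} L. H. Brandenburg, On identifying the maximal ideals in Banach algebras, \emph{J. Math. Anal. Appl.} 50 (1975), 489--510.
\bibitem{LC} L. Chen, \emph{Stratonovich Waves Driven by Space-Time Gaussian Noise}, arXiv:2611.23014.
\bibitem{CE} L. Chen and N. Eisenberg, Interpolating the stochastic heat and wave equations with time-independent noise: solvability and exact asymptotics, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 11 (2023), 1203--1253.
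\bibitem{XC} X. Chen, Quenched asymptotics for Brownian motion in generalized Gaussian potential, \emph{Ann. Probab.} 42 (2014), 576--622.
\bibitem{CH} X. Chen and Y. Hu, Hyperbolic Anderson equations with general time-independent Gaussian noise: Stratonovich regime, \emph{Ann. Probab.} 53 (2025), 2144--2195.
\bibitem{CHSS} X. Chen, Y. Hu, J. Song and X. Song, Temporal asymptotics for fractional parabolic Anderson model, \emph{Electron. J. Probab.} 23 (2018), no. 14.
\bibitem{GK} J. G\"artner and W. K\"onig, Moment asymptotics for the continuous parabolic Anderson model, \emph{Ann. Appl. Probab.} 10 (2000), 192--217.
\bibitem{GSW} Y. Guo, J. Song and G. Wu, Stochastic fractional diffusion equations with spatial Gaussian noise in the Stratonovich regime, arXiv:2609.04826.
\bibitem{Ja} S. Jaffard, Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur diagonale et quelques applications, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 7 (1990), 461--476.
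\bibitem{KP} K. Kaleta and K. Pietruska-Pa{\l}uba, The quenched asymptotics for nonlocal Schr\"odinger operators with Poissonian potentials, \emph{Potential Anal.} 52 (2020), 161--202.
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.
\bibitem{Le} M. Ledoux, Isoperimetry and Gaussian analysis, in \emph{Lecture Notes in Math.} 1648, Springer, 1996, 165--294.
\bibitem{MZ} S. Molchanov and H. Zhang, The parabolic Anderson model with long range basic Hamiltonian and Weibull type random potential, in \emph{Probability in Complex Physical Systems}, Springer, 2012, 13--31.
\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics IV}, Academic Press, 1978.
\bibitem{Sch} W. R. Schneider, Completely monotone generalized Mittag-Leffler functions, \emph{Expo. Math.} 14 (1996), 3--16.
\bibitem{WXZ} X. Wang, P. Xia and G. Zheng, Hyperbolic Anderson model with time-independent rough noise: solvability and exact asymptotics, arXiv:2611.37469.
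\end{thebibliography}

\end{document}
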